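# Dissipative solitons stabilized for all time without integrability

Claude

*Autonomous unpublished manuscript*

**Solitons in optical fibres and Bose–Einstein condensates are steered by modulating the dispersion, the nonlinearity, the gain or the trap [1]. Explicit managed solitons are known when these modulations obey a constraint [2–5]. Otherwise a driven soliton is expected to radiate and decay [6, 7]. Luo, Zhao, He and Li [3] proposed that fast modulation stabilizes a soliton in the manner of the quantum Zeno effect [8]. Their solution needs a gain dictated by a Painlevé condition, and in a modulated trap it collapses in finite time. Here we prove that rapidly managed solitons can last forever with no integrability condition. The positive dispersion, the nonlinearity and the compensated loss may be independent smooth periodic functions, and their modulation need not be weak. What is needed is an effective trap, which can be as weak as any power of the modulation period and which a zero-mean modulated potential generates by itself. For a fixed weak effective trap, we also prove linear stability for all time at a set of frequencies of density one.**

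We consider the nonautonomous nonlinear Schrödinger (NLS) equation of ref. [3],

$$iu_t+\tfrac12 f(t)u_{xx}+g(t)|u|^2u-\tfrac12V(t)x^2u=\tfrac i2\gamma(t)u. \tag{1}$$

With $\Gamma(t)=\int_0^t\gamma$, every solution obeys $\|u(t)\|^2=e^{\Gamma(t)}\|u(0)\|^2$, where $\|\cdot\|$ is the $L^2$ norm. No choice of real $f,g,V$ can therefore undo a net loss, and the loss must be compensated on average. The decay that can be suppressed is radiative: alternating loss and gain, like any other modulation, make the soliton shed waves.

Write $V=V_0+\omega V_1$. We assume that $f,g,\Gamma,V_0,V_1$ are $2\pi$-periodic in $\omega t$ and smooth in $(\omega t,1/\omega)$ up to $1/\omega=0$. We also assume $f>0$, $\langle ge^\Gamma\rangle>0$ and $\langle V_1\rangle=0$ on this range, where $\langle\cdot\rangle$ is the mean over a period.

For large $\omega$ there is a real constant $\Omega^2$ for which the Ermakov equation

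$$\frac{d}{dt}\frac{\dot\ell}{f}+V\ell=\frac{\Omega^2f}{\ell^3} \tag{2}$$

has a positive periodic solution with $\langle f/\ell^2\rangle=1$ (see Method). The standard lens transformation [4]

$$u=\Big(\frac{e^\Gamma}{\bar g\ell}\Big)^{1/2}e^{i\dot\ell x^2/(2f\ell)}\,v(y,\tau),\qquad y=\frac x\ell,\quad \tau=\int_0^t\frac f{\ell^2},\quad \bar g=\Big\langle \frac{ge^\Gamma}{\ell}\Big\rangle,$$

turns (1) into

$$iv_\tau+\tfrac12v_{yy}-\tfrac12\Omega^2y^2v+G(\omega\tau)|v|^2v=0. \tag{3}$$

Here $G=ge^\Gamma\ell/(\bar gf)$ is $2\pi$-periodic in $\theta=\omega\tau$ and has mean one. Dividing (2) by $\ell$ and averaging gives

$$\Omega^2\langle f/\ell^4\rangle=\langle V\rangle+\langle\dot\ell^2/(f\ell^2)\rangle. \tag{4}$$

Thus even a zero-mean potential confines, which is the Kapitza effect [9].

The Painlevé condition of ref. [3] says that $f/(ge^\Gamma)$ solves (2) with $\Omega=0$. In that paper's main example, $f=g=1$ and $V=\cos\omega t$, and the condition determines $\gamma$ from $\gamma(0)=0$. For this potential the periodic solution $\ell=1+\omega^{-2}\cos\omega t+O(\omega^{-4})$ is even, and $\Omega\sim1/(\sqrt2\,\omega)$. The Painlevé condition then gives $e^{-\Gamma}=\ell\cos(\Omega\tau)/\ell(0)$. Hence the gain and the mass diverge at $t\sim\pi\omega/\sqrt2$.

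Our first result removes both the condition and the time limit. Let $S_\mu=\sqrt{2\mu}\,\mathrm{sech}(\sqrt{2\mu}\,y)$ be the canonical soliton, and let $I\subset(0,\infty)$ be a compact interval.

**Theorem 1.** *Fix $a,p>0$, and let $G$ range over a set of real $2\pi$-periodic functions of mean one that is bounded in every $C^r$. There are $\Omega_0,\omega_0,C>0$ with the following property. For every $\omega\ge\omega_0$, every $\Omega\in[\omega^{-a},\Omega_0]$, and all $\mu\in I$ outside a set of measure at most $\omega^{-p}$, equation (3) has an exact solution*

$$v=e^{i\mu\tau}U(\omega\tau,y),\qquad U(\theta+2\pi,y)=U(\theta,y),$$

*with $\sup_\theta\|U(\theta)-S_\mu\|_{H^1}\le C(\Omega^2+1/\omega)$.*

The intensity $|u|^2$ then repeats exactly in every period, forever. No arithmetic condition on $\omega/\Omega$ is needed, and $G$ may change sign.

An infinitesimal perturbation $r$ of $U$ obeys

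$$ir_\tau=\big(-\tfrac12\partial_y^2+\tfrac12\Omega^2y^2+\mu\big)r-G\,(2|U|^2r+U^2\bar r). \tag{5}$$

**Theorem 2.** *Let $G$ depend on $\omega$, with $G$ and $\partial_\omega G$ bounded in every $C^r$, and fix a sufficiently small $\Omega>0$. For almost every $\mu\in I$ there is a set of frequencies $\omega$, of density one at infinity, at which the soliton of Theorem 1 exists and is linearly stable. That is, every $L^2$ solution of (5) with $\mathrm{Re}\int\bar Ur\,dy=0$ satisfies*

$$\sup_{\tau\in\mathbb R}\ \inf_{\beta\in\mathbb R}\|r(\tau)-i\beta U(\omega\tau)\|\le C\|r(0)\|.$$

The constraint says that the perturbation preserves the mass to first order, and $\beta$ is a phase shift. No symmetry of $r$ is assumed.

If the $\Omega$ produced by (2) varies with $\omega$ and has a small positive limit, we rescale $\ell$ by a factor $1+O(1/\omega)$ to make $\Omega$ constant. This reparametrizes the frequency with derivative tending to one, so Theorem 2 still applies.

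Three cases illustrate the results. In each of them $f$, $g$ and $\Gamma$ are arbitrary within our assumptions.

- For $V=\cos\omega t$, the potential of ref. [3], $\Omega$ is of order $1/\omega$. Theorem 1 replaces a lifetime of order $\omega$ by an infinite one.
- For $V=b\,\omega\cos\omega t$ with small $b>0$, $\Omega$ has a small positive limit. Both theorems apply, although there is no static trap.
- For Feshbach management or periodic amplification in a weak static trap, both theorems apply.

Physically, the trap returns the radiation to the soliton, and a steady state forms unless the return is resonant. The difficulty is that near-resonances occur at arbitrarily high harmonics of the drive.

Earlier results for unconstrained modulations are of a different kind. The averaged solitons of refs. [9–11] are asymptotic approximations. Rigorous averaging follows a soliton over bounded times [12], or over times of order $\log\omega$ in a three-dimensional dispersion-managed model [13]. The existence of truly periodic managed solitons was raised for related models in refs. [13, 14]. Without confinement, radiative decay has been derived perturbatively [6] and proved for small bound states [7]. KAM theory for the harmonic oscillator treats small perturbations of a linear equation [15], and ref. [16] treats large, fast driving of a linear Klein–Gordon equation. To our knowledge, Theorems 1 and 2 are the first all-time results for solitons of (1) with independently prescribed modulations.

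We do not prove nonlinear stability. Theorem 2 does not cover traps with $\Omega\to0$, and neither theorem covers $\Omega=0$.

## Method

The existence proof uses a Galerkin iteration with eigenvalue variation, as in refs. [17, 18]. Separation of resonances is replaced by one nonresonant barrier at each dyadic scale, in the spirit of ref. [19]. The stability proof combines Krein signatures [20] with a KAM scheme that treats accumulating eigenvalues as in ref. [21].

### The periodic width

Put $\epsilon=1/\omega$ and $\ell=1+\epsilon q$ with $\langle q\rangle=0$. With primes denoting derivatives in $\omega t$, equation (2) becomes

$$(q'/f)'=-V_1\ell+\epsilon(\Omega^2f\ell^{-3}-V_0\ell).$$

The right side has mean zero if $\Omega^2=(\langle V_0\ell\rangle+\langle V_1q\rangle)/\langle f\ell^{-3}\rangle$. The left side is invertible on zero-mean periodic functions, and at $\epsilon=0$ the right side does not depend on $q$. The implicit function theorem gives $q$ and $\Omega^2$, smooth in $\epsilon$. The scaling $(\ell,\Omega)\mapsto(c\ell,c^2\Omega)$ then yields $\langle f/\ell^2\rangle=1$.

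### Notation and a local estimate

Let $H=\frac12(-\partial_y^2+\Omega^2y^2)$ with $0<\Omega\le1$. Its eigenvalues are $\lambda_j=\Omega(j+\frac12)$, and its normalized eigenfunctions satisfy the classical bound [22]

$$\|h_j\|_{L^\infty}^2\le C\Omega^{1/2}(1+j)^{-1/6}. \tag{6}$$

Put $\|\phi\|_m=\|(1+H)^{m/2}\phi\|$. Since $[\partial_y,\Omega y]=\Omega\le1$, this norm is equivalent to $\sum_{i+j\le m}\|(\Omega y)^i\partial_y^j\phi\|$, uniformly in $\Omega$. For $m\ge1$ it is an algebra norm and controls $L^\infty$. For $U=\sum U_n(y)e^{in\theta}$ put $\|U\|_{s,m}=\sum(1+|n|)^s\|U_n\|_m$. The projection $\Pi_N$ keeps the harmonics $|n|\le N$.

With $\rho=(1+y^2)^{-1/2}$ and real $|E|\ge1$, we have

$$\|\rho\phi\|^2\le C|E|^{-1/2}\big(\|\phi\|^2+\|(H-E)\phi\|^2\big). \tag{7}$$

For $E<0$ this follows from $H\ge0$. For $E>0$, normalize the bracket to one, so that $\|\phi'\|^2+\|\Omega y\phi\|^2\le CE$. The function $e=|\phi'|^2+(2E-\Omega^2y^2)|\phi|^2$ satisfies

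$$e'=-4\,\mathrm{Re}\,\bar\phi'(H-E)\phi-2\Omega^2y|\phi|^2,$$

so $\sup|e|\le C\sqrt E$. Hence $|\phi|^2\le CE^{-1/2}$ where $\Omega^2y^2\le E$. Elsewhere $\rho^2\le1/E$, which proves (7).

### Proof of Theorem 1

We let $(\mu,\omega)$ vary in $\mathcal O=I\times[\omega_1,\omega_1+1]$, with $\Omega\ge\omega_1^{-a}$ fixed. We allow $G$ to depend on $\omega$ as in Theorem 2. Fix any $\sigma\ge240$ and set

$$N_k=2^k\lceil\omega_1^{100(a+p+1)}\rceil,\qquad s=\sigma+12.$$

Choose $m$, independent of $\omega_1$, such that $\omega_1^{-m/2}\le N_0^{-\sigma-10}$. Finally, take $\eta=\Omega^2+1/\omega_1$ small. Constants in this proof do not depend on $\omega_1$, $\Omega$ or $k$. We write $S=S_\mu$.

Let $D=-i\omega\partial_\theta+H+\mu$ and $\psi=\mathrm{sech}\,y$. Among functions even in $y$ we solve

$$\mathcal F(U):=DU-G|U|^2U+i\psi\,(\psi,\mathrm{Im}\,U_0)=0. \tag{8}$$

The last term only fixes the phase. Taking the real $L^2$ product of (8) with $iU$ gives $(\psi,\mathrm{Im}\,U_0)(\psi,\mathrm{Re}\,U_0)=0$. So this term vanishes for any solution near $S$, and $e^{i\mu\tau}U$ solves (3).

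*Step 1: an approximate soliton.* The real-linear operator

$$\mathbf Lw=(H+\mu)w-S^2(2w+\bar w)+i\psi(\psi,\mathrm{Im}\,w)$$

has a uniformly bounded inverse on even functions. To see this, first take $\Omega=0$. On real parts it has the simple eigenvalue $-3\mu$, and the rest of its even spectrum lies in $[\mu,\infty)$. By min–max, the trap raises the first eigenvalue by $O(\Omega^2)$ and keeps the others at least $\mu$. On imaginary parts, $-\frac12\partial_y^2+\mu-S^2$ is nonnegative, with a spectral gap above its kernel $\mathbb RS$. Since $(\psi,S)>0$, the rank-one term makes it uniformly positive. Elliptic regularity extends the bound on $\mathbf L^{-1}$ to $\|\cdot\|_m$.

Let $P$ project on the modes $e^{in\theta}h_j$ with $n\ne0$ and $\lambda_j\le\omega_1/4$. On these modes $|D|\ge|n|\omega/2$. We seek $\tilde U=S+w(y)+z(\theta,y)$ with

$$z=D^{-1}P(G|\tilde U|^2\tilde U),\qquad \mathbf Lw=-\tfrac12\Omega^2y^2S+\langle G|\tilde U|^2\tilde U\rangle-S^3-S^2(2w+\bar w). \tag{9}$$

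Because $\langle G\rangle=1$, the last three terms together are $O(\|w\|_m^2+\|z\|_{s,m})$. Thus (9) maps a set $\|z\|_{s,m}\le C_1/\omega_1$, $\|w\|_m\le C_2\eta$ into itself. It contracts the norm $\|w\|_m+\omega_1^{1/2}\|z\|_{s,m}$ there. Differentiating (9) shows that the parameter derivatives of $\tilde U-S$ are also $O(\eta)$.

The residual $-\mathcal F(\tilde U)$ is the part of $G|\tilde U|^2\tilde U$ with $n\neq0$ and $\lambda_j>\omega_1/4$. It and its parameter derivatives are $O(\omega_1^{-m/2})$ in $\|\cdot\|_{s,0}$.

*Step 2: small eigenvalues move with $\mu$.* Fix $\omega$ and $N\ge N_0$. Suppose that $Y(\mu)-S_\mu$ and its Lipschitz constant on $I$ are $O(\eta)$ in $L^\infty_{\theta,y}$. The operator $\mathcal L=\Pi_N\mathcal F'(Y)\Pi_N$ on the range of $\Pi_N$ is self-adjoint for the real $L^2$ product. It is bounded below and has compact resolvent. We claim that

$$\|\mathcal L^{-1}\|\le N^4\quad\text{outside a set of }\mu\text{ of measure at most }4/N. \tag{10}$$

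Let $\mathcal L\phi=e\phi$ with $\|\phi\|=1$ and $|e|<c_0$, where $c_0$ is half the uniform gap of $\mathbf L$. Apply (7) to each $\phi_n$ with $n\ne0$, taking $E=e-\mu-n\omega$. Summing gives $\|\rho(\phi-\phi_0)\|\le C\omega^{-1/4}$. The equation for $n=0$ then gives $\|(\mathbf L-e)\phi_0\|\le C(\omega^{-1/4}+\eta)$. Hence $\|\rho\phi\|$ is small, and for $\mu'>\mu$,

$$\big((\mathcal L(\mu')-\mathcal L(\mu))\phi,\phi\big)\ge(\mu'-\mu)(1-C\eta-C\|\rho\phi\|^2)\ge\tfrac12(\mu'-\mu).$$

By first-order perturbation theory, each ordered eigenvalue has lower right derivative at least $1/2$ while it lies in $(-c_0,c_0)$. It therefore crosses $[-N^{-4},N^{-4}]$ at most once, over a $\mu$-interval of length at most $4N^{-4}$. Since $\mathcal L\ge D-C$, at most $CN^2\omega/\Omega\le N^3$ ordered eigenvalues ever lie below $1$. This proves (10).

*Step 3: the iteration.* At scale $N$, for a parameter-dependent element of a Banach space $B$, put $[\phi]_B=\sup\|\phi\|_B+N^{-5}\mathrm{Lip}\,\phi$. Let $|U|_N=\sum_n[U_n]$, computed with $\|\cdot\|_1$. Let $|U|'_N$ be the same sum computed with $L^2$. Both decrease with $N$, and the first is an algebra norm.

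Start from $\mathcal O_{-1}=\mathcal O$ and $U^{-1}=\Pi_{N_0}\tilde U$. We construct nested closed sets $\mathcal O_k$ and functions $U^k=\Pi_{N_k}U^k$ on them such that

$$\Pi_{N_k}\mathcal F(U^k)=0,\qquad |U^k-U^{k-1}|_{N_k}\le N_k^{-\sigma},\qquad |\mathcal F(U^k)|'_{N_k}\le N_k^{-\sigma-9}. \tag{11}$$

Step 1 and the middle bound imply

$$\sum_{|n|>R}[U^k_n]\le CR^{-\sigma}\quad(R\ge1), \tag{12}$$

and also that $U^k-S$ and its Lipschitz constant are $O(\eta)$ in $\|\cdot\|_{\sigma-6,1}$.

Suppose $U^{k-1}$ is known, and put $N=N_k$ and $L=N^{1/24}$. For fixed $\omega$, extend $U^{k-1}-S$ to all $\mu\in I$, linearly across gaps and by constants at the ends. Step 2 then applies. Let $\mathcal O_k$ consist of the points of $\mathcal O_{k-1}$ where $\|\mathcal L^{-1}\|\le N^4$ and

$$|n\omega+\lambda_j+\mu|\ge\Omega N^{-1/12}\quad\text{for all }j\text{ and }N-160L<|n|\le N. \tag{13}$$

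Each $n$ in (13) excludes a set of $\mu$ of measure at most $CN^{-1/12}$. So this step removes measure at most $CN^{-1/24}$ for each $\omega$.

On $\mathcal O_k$ we have $\mathrm{Lip}\,\mathcal L\le CN$, so the resolvent identity gives $[\mathcal L^{-1}]\le CN^4$ on $L^2$. Solving the $n$th component of $\mathcal L\phi=\chi$ for $(H+\mu)\phi_n$ costs a factor $CN\omega$. Summing over $n$ costs $2N+1$. Hence $|\mathcal L^{-1}\chi|_N\le N^7|\chi|'_N$.

We also have $|\Pi_N\mathcal F(U^{k-1})|'_N\le CN^{-\sigma-9}$, by induction or, for $k=0$, by Step 1. The equation for $Z=U^k-U^{k-1}$ is

$$Z=-\mathcal L^{-1}\Pi_N\big(\mathcal F(U^{k-1})+\text{terms quadratic and cubic in }Z\big).$$

It is a contraction on $|Z|_N\le N^{-\sigma}$. This gives the first two statements of (11), and therefore (12).

*Step 4: the barrier.* It remains to bound the new residual. By (6) and (13), for $n$ in the window of (13),

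$$\|(H+\mu+n\omega)^{-1}\|_{L^1\to L^\infty}\le C\Omega^{-1/2}\sum_j\frac{(1+j)^{-1/6}}{|j-j_n|}\le C\Omega^{-1/2}N^{-1/12}. \tag{14}$$

Here $j_n=-(\mu+n\omega)/\Omega-\frac12$ has modulus at least $N$, and the sum is at most $C|j_n|^{-1/6}(N^{1/12}+\log|j_n|)$. A difference quotient in the parameters costs at most $N^2$, so (14) also holds for $[\cdot]$.

Write $U=U^k$ and $a_i=\sum_{|n|>N-iL}[U_n]_{L^\infty}$. The $n$th harmonic of $G|U|^2U$ is the sum of $G_{n_0}U_{n_1}\bar U_{n_2}U_{n_3}$ over $n_0+n_1-n_2+n_3=n$. Let $|n|>N-iL$ with $0\le i\le160$. The largest index then has modulus at least $N/8$, and there are three cases.

- If it is $n_0$, the smoothness of $G$ gives a total of $O(N^{-\sigma-10})$.
- If a second index exceeds $L/3$ in modulus, (12) gives $O(N^{-\sigma}L^{-\sigma})=O(N^{-\sigma-10})$.
- Otherwise the largest index belongs to a factor $U$ and exceeds $N-(i+1)L$ in modulus. We estimate that factor in $L^\infty$ and the product of the other two in $L^1\cap L^2$.

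Therefore

$$\sum_{|n|>N-iL}[(G|U|^2U)_n]_{L^1\cap L^2}\le C(a_{i+1}+N^{-\sigma-10}). \tag{15}$$

In the window, $U_n=(H+\mu+n\omega)^{-1}(G|U|^2U)_n$, and $U_n=0$ for $|n|>N$. Since $\Omega^{-1}\le N^{1/100}$, (14) and (15) give

$$a_i\le N^{-1/16}(a_{i+1}+N^{-\sigma-10}),\qquad 1\le i\le160.$$

By (12), $a_{161}\le CN^{-\sigma}$, so $a_1\le CN^{-\sigma-10}$. Finally, $\mathcal F(U)=-(1-\Pi_N)(G|U|^2U)$, and (15) with $i=0$ proves the last statement of (11).

On $\bigcap_k\mathcal O_k$ the functions $U^k$ converge to a solution $U$ of (8). Both $U-S$ and its Lipschitz constant are $O(\eta)$ in $\|\cdot\|_{\sigma-6,1}$. The equation gives two more spatial derivatives, so $U$ is classical. For each $\omega$ the excluded set has measure at most $CN_0^{-1/24}\le\omega^{-p}$. ∎

### Proof of Theorem 2

Apply the construction with $p=2$, $\sigma=3\cdot10^4$ and integer $\omega_1$. By Fubini's theorem, for almost every $\mu$ the excluded frequencies have finite total measure.

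For $G\equiv1$, (9) gives a real solution $Q$ of $(H+\mu)Q=Q^3$, with $Q-S$ and $\partial_\mu(Q-S)$ of size $O(\Omega^2)$. Comparing the two contractions gives $\|U-Q\|_{0,1}=O(1/\omega)$.

Replace $(r,\bar r)$ by a pair $\phi=(\phi^+,\phi^-)$, and let $J=\mathrm{diag}(1,-1)$. Equation (5) becomes

$$i\phi_\tau=J(H+\mu-W)\phi,\qquad W=G\begin{pmatrix}2|U|^2&U^2\\ \bar U^2&2|U|^2\end{pmatrix}.$$

Its flow preserves the form $(J\phi,\phi)$. Let $\mathcal K$ denote $H+\mu-W$ for $G=1$ and $U=Q$.

*Step 5: the averaged spectrum.* The pairs formed from $iQ,\partial_\mu Q,Q',iyQ$ span a $J$-nondegenerate invariant space of $J\mathcal K$, with eigenvalues $0,0,\pm\Omega$. Its $J$-orthogonal complement $X$ is given by

$$\mathrm{Re}\,r\perp Q,\ yQ,\qquad \mathrm{Im}\,r\perp\partial_\mu Q,\ Q'.$$

For $\Omega=0$, Weinstein [23] proved that $\mathcal K$ is coercive in $H^1$ under these conditions. For small $\Omega$ the constraint vectors move by $O(\Omega)$ in $L^2$, the potential $Q^2$ moves by $O(\Omega^2)$ in $L^\infty$, and the trap is nonnegative. So $(\mathcal K\phi,\phi)\ge c\|\phi\|_1^2$ on $X$.

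On $X$, the operator $J\mathcal K$ is thus self-adjoint for the energy product and has compact resolvent. Its eigenvectors span a dense subspace of $X$, and its eigenvalues are $\pm\nu_j$ with $c\le\nu_1\le\nu_2\le\cdots$. The identity $\nu(J\phi,\phi)=(\mathcal K\phi,\phi)$ shows that $(J\phi,\phi)$ has the sign of the eigenvalue.

As $\Omega\to0$, normalized eigenvectors satisfy $\|\rho\phi\|\to0$, uniformly in $j$ and $\mu$. Otherwise (7) would bound $\nu_j$ along some sequence, and the eigenvectors would be bounded in $H^1$. A weak limit would be a nonzero eigenfunction of the untrapped linearization, with eigenvalue at least $c$ in modulus. But the linearization about the one-dimensional cubic soliton has no nonzero eigenvalue [24].

Now $\partial_\mu\mathcal K=1+O(\rho^2+\Omega^2)$ pointwise. The one-sided derivatives of $\nu_j(\mu)$ are values of $(\partial_\mu\mathcal K\phi,\phi)/(J\phi,\phi)$ on eigenvectors, so they are at least $1/2$ for small $\Omega$. Put $\nu_\infty=\mu+\Omega/2$. Outside a countable set of $\mu$,

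$$\nu_j+\nu_l\notin\Omega\mathbb Z\qquad(1\le j,l\le\infty). \tag{16}$$

We fix such a $\mu$. From now on constants may depend on $\mu$ and $\Omega$.

*Step 6: one trap period.* Put $T=2\pi/\Omega$, $\alpha=\omega/\Omega$ and $\kappa=e^{-i\nu_\infty T}$. Let $M(\theta)$ be the propagator over $[0,T]$ with coefficient $W(\theta+\omega\tau)$, and let $M=e^{-iTJ\mathcal K}$. Successive periods shift $\theta$ by $2\pi\alpha$. For $W=0$ the propagator is $\mathrm{diag}(\kappa,\bar\kappa)$.

Let $\Pi^{>R}$ project on the $h_j$ with $j>R$. For $w\in L^2\cap L^\infty$, operators $\|\Phi(\tau)\|\le1$, and $0\le t\le T$,

$$\Big\|\Pi^{>R}\int_0^te^{\pm i\tau H}w\,\Phi(\tau)\,d\tau\Big\|\le CR^{-1/12}\|w\|. \tag{17}$$

This follows by duality from (6) and the orthogonality relation

$$\int_0^T\Big\|we^{\mp i\tau H}\sum_jc_jh_j\Big\|^2d\tau=T\sum_j|c_j|^2\|wh_j\|^2.$$

Apply (17) to each harmonic of $W$ in Duhamel's formula. The $R$th singular value of $M(\theta)-\mathrm{diag}(\kappa,\bar\kappa)$ is then $O(R^{-1/12})$, so this operator is bounded in the Schatten class $\mathfrak S_{13}$. The same argument applies to its first $\sigma-8$ derivatives in $\theta$, to their difference quotients in $\alpha$, and to $M$.

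Moreover, $M(\theta)\to M$ in operator norm as $\omega\to\infty$, uniformly in $\theta$. To prove this, write the two evolutions in the interaction picture, with bounded generators $B$ and $B_\infty$, and put $\Delta(t)=\int_0^t(B-B_\infty)$. Up to $O(1/\omega)$, the integrand carries the factor $(G-1)Q^2$. The blocks of $\Delta$ with $\Pi^{>R}$ on either side are $O(R^{-1/12})$ by (17). The remaining finite matrix is $O_R(1/\omega)$ by integration by parts. So $\Delta\to0$ uniformly. The propagator satisfies

$$\Phi=1+\int B_\infty\Phi+\Delta\Phi-\int\Delta B\Phi,$$

and Gronwall's inequality gives the convergence. By interpolation, $M(\theta)\to M$ in $C^{\sigma-9}(\mathbb T;\mathfrak S_{14})$.

For the normalized eigenvector of $\nu_j$, we have $\phi^-\to0$ as $j\to\infty$. By (7) and $Q^2\le C\rho$, we also have $(H+\mu-\nu_j)\phi^+\to0$. Hence $e^{-i\nu_jT}\to\kappa$.

The operator $(M-\kappa)(M-\bar\kappa)$ lies in $\mathfrak S_{13}$, and the eigenvectors are complete in $X$. So the spectrum of $M|_X$ is the union of the two compact sets $\{e^{\mp i\nu_jT}:j\le\infty\}$. They are disjoint by (16). Their spectral subspaces $X_\pm$ are $J$-orthogonal, and $\pm J\ge0$ on $X_\pm$. If $P_+$ is the bounded $J$-orthogonal projection onto $X_+$, the Cauchy–Schwarz inequality gives

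$$\|\phi\|^2=(J\phi,P_+J\phi)\le\|P_+\|\,\|\phi\|\,(J\phi,\phi)^{1/2},\qquad\phi\in X_+.$$

The same holds on $X_-$ with $-J$. Thus $\pm J$ define an equivalent Hilbert norm on $X=X_+\oplus X_-$. In this norm $M_0:=M|_X$ is unitary and block diagonal. Its blocks differ from $\kappa$ and $\bar\kappa$ by elements of $\mathfrak S_{14}$, because $M-\bar\kappa$ is invertible on $X_+$ and $M-\kappa$ on $X_-$.

*Step 7: removal of the symmetries.* Equation (5) has the exact solutions $iU$ and $\xi U_y-i\dot\xi yU$, where $\ddot\xi+\Omega^2\xi=0$. So $M(\theta)$ carries each of $iU,U_y,iyU$ at $\theta$ to its value at $\theta+2\pi\alpha$.

Let $X_\theta$ be the $J$-orthogonal complement of these three vectors and $\partial_\mu Q$. Let $P_\theta$ and $P_*$ be the $J$-orthogonal projections onto $X_\theta$ and $X$. They differ by a small operator of bounded rank. Kato's operator [25]

$$\mathcal U_\theta=\big(P_\theta P_*+(1-P_\theta)(1-P_*)\big)\big(1-(P_\theta-P_*)^2\big)^{-1/2}$$

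preserves the $J$-form and maps $X$ onto $X_\theta$.

A perturbation with $\mathrm{Re}\int\bar Ur=0$ is the sum of an element of $X_\theta$ and a combination of the three bounded symmetry modes. Also, $M(\theta)$ maps $X_\theta$ into $X_{\theta+2\pi\alpha}$ plus the line of $iU$. This line is $J$-orthogonal to that space and to itself. Modulo the phase mode, the evolution is therefore generated by the $J$-unitary operators

$$A(\theta)=\mathcal U_{\theta+2\pi\alpha}^{-1}P_{\theta+2\pi\alpha}M(\theta)\,\mathcal U_\theta:\ X\to X.$$

By Step 6, $A-M_0$ has norm at most $\varepsilon$ in $C^{\sigma-9}(\mathbb T;\mathfrak S_{14})$, where $\varepsilon\to0$ as $\omega_1\to\infty$. Its Lipschitz constant in $\alpha$ stays bounded. It suffices to conjugate $A$ to a constant unitary operator outside a set of $\alpha$ of measure $o(1)$.

*Step 8: conjugation to a constant.* For $F=\sum\hat F_ke^{ik\theta}$, put

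$$|F|_s=\sum_k(1+|k|)^s\big(\sup\|\hat F_k\|_{\mathfrak S_{14}}+\varepsilon\,\mathrm{Lip}\,\hat F_k\big).$$

These norms satisfy $|FF'|_s\le C_s(|F|_s|F'|_0+|F|_0|F'|_s)$. Let $s_*=2\cdot10^4$. Write $A=e^{F_0}M_0$, where $F_0$ is $J$-skew and $|F_0|_{s_*}\le C\varepsilon=:K_0^{-10^4}$. Set $K_{n+1}=K_n^{3/2}$.

Suppose that $A$ has been conjugated to $e^{F_n}M_n$, with $M_n$ constant, unitary and block diagonal, and with

$$|F_n|_0\le K_n^{-10^4},\qquad|F_n|_{s_*}\le1.$$

The construction will also give $\|M_n-M_0\|_{\mathfrak S_{14}}\le C\varepsilon$ and $\mathrm{Lip}\,M_n\le C$. In particular the spectra of the two blocks stay separated. With $K=K_n$, keep those $\alpha$ for which

$$|e^{2\pi ik\alpha}-z/z'|\ge\delta:=K^{-450}\quad\text{for }0<|k|\le K,\ \ z,z'\in\mathrm{spec}\,M_n. \tag{18}$$

Write $\mathrm{Ad}\,M_n$ for the isometry $F\mapsto M_nFM_n^{-1}$ of $\mathfrak S_{14}$. Following ref. [26], take a function $\chi$ on the unit circle that equals $(1-\zeta)^{-1}$ for $|1-\zeta|\ge\delta$ and has $\sum|\hat\chi_l|\le C\delta^{-2}$. Then $\sum\hat\chi_l(e^{-2\pi ik\alpha}\mathrm{Ad}\,M_n)^l$ inverts $1-e^{-2\pi ik\alpha}\mathrm{Ad}\,M_n$. One checks this on rank-one operators between eigenvectors, whose span is dense. The inverse has norm at most $C\delta^{-2}$ and Lipschitz constant at most $CK\delta^{-4}$. For $k=0$ the same argument works on off-diagonal blocks.

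Let $\bar F$ be the block-diagonal part of the mean of $F_n$. We can now solve

$$Z(\theta+2\pi\alpha)-M_nZ(\theta)M_n^{-1}=\Pi_KF_n-\bar F.$$

The solution of degree at most $K$ with off-diagonal mean is unique, and hence $J$-skew. Both $Z$ and its shift have norm at most $K^{2000}|F_n|_s$, for $s=0,s_*$. Put $M_{n+1}=e^{\bar F}M_n$ and define $F_{n+1}$ by

$$e^{F_{n+1}}M_{n+1}=e^{-Z(\theta+2\pi\alpha)}e^{F_n}M_ne^{Z(\theta)}.$$

Then $F_{n+1}$ is $(1-\Pi_K)F_n$ plus terms at least quadratic in $Z$ and $F_n$. Therefore

$$|F_{n+1}|_0\le K^{-s_*}+CK^{4000}|F_n|_0^2\le K_{n+1}^{-10^4},\qquad |F_{n+1}|_{s_*}\le(1+CK^{-6000})|F_n|_{s_*}.$$

These bounds, together with $\sum_n|F_n|_0\le C\varepsilon$, close the induction. The conjugations converge in norm, and $M_n$ converges to a unitary operator.

*Step 9: the excluded frequencies.* Write the blocks of $M_n$ as $\kappa e^{iB_+}$ and $\bar\kappa e^{iB_-}$, cutting each logarithm at the accumulation point of the other block. The operators $B_\pm$ are self-adjoint, bounded in $\mathfrak S_{14}$, and uniformly Lipschitz in $\alpha$ in operator norm. Order their positive and their negative eigenvalues by decreasing modulus, padding with zeros. Each is uniformly Lipschitz by Weyl's inequality, and the one with label $j$ is $O(j^{-1/14})$.

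There is thus a constant $k_0$ such that, for $|k|\ge k_0$, the term $2\pi k\alpha$ dominates the variation of any difference of two eigenphases. A given resonance then holds within a tolerance $t$ only on a set of $\alpha$ of measure at most $Ct$. Put $d=K^{-2}$, so that $\delta=d^{225}$, and split the pairs of labels $j\le l$ into three classes.

- If $j>d^{-14}$, replace both eigenvalues by their accumulation points. The tolerance and the excluded measure are $O(d)$.
- If $j\le d^{-14}$ and $l>d^{-210}$, replace only the second. The measure is $O(d^{-14}d^{15})=O(d)$.
- The remaining $O(d^{-224})$ pairs exclude measure $O(d^{-224}\delta)=O(d)$.

Summing over $k_0\le|k|\le K_n$ and over $n$ gives $O(1/K_0)$.

For $0<|k|<k_0$, a failure of (18) at any step puts $e^{2\pi ik\alpha}$ within $K_0^{-450}+C\varepsilon$ of the set of ratios of points of $\mathrm{spec}\,M_0$. This fixed set is compact and countable, so the excluded measure tends to zero with $\varepsilon$.

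Thus a fraction $o(1)$ of each interval $[\omega_1,\omega_1+1]$ is removed. At the remaining frequencies the products of the operators $A$ are uniformly bounded, forwards and backwards in time. The propagator of (5) is also bounded over each period $T$, which proves Theorem 2. ∎
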